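\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cQ}{{\mathcal Q}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Choi--Davidson problem for three $3\times3$ contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that any three commuting $3\times 3$ contractions dilate to commuting unitaries. This settles the case left open by Choi and Davidson, the last undecided one in the dilation problem for matrices. The proof works for every triple generating an algebra of dimension at most three, and so it also solves the matrix-valued three-point Pick problem in the tridisc. We also determine the maximal commutative algebras of $3\times3$ matrices in which every four contractions dilate.
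\end{abstract}
\maketitle

\section{The problem and what is known about it}

Let $T=(T_1,\ldots,T_d)$ be commuting contractions on a Hilbert space $H$. We say that $T$ \emph{dilates} if there are commuting unitaries $U_1,\ldots,U_d$ on a Hilbert space containing $H$ such that
$$
T_1^{k_1}\cdots T_d^{k_d}=P_HU_1^{k_1}\cdots U_d^{k_d}|_H,\qquad k_1,\ldots,k_d\geq0.
$$
By a theorem of Arveson \cite{Arv}, $T$ dilates if and only if
\begin{equation}\label{vN}
\|P(T)\|\leq\sup\{\|P(z)\|:z\in\DD^d\}
\end{equation}
for all polynomials $P$ with matrix coefficients.

For which $d$ and $n$ does every $d$-tuple of commuting $n\times n$ contractions dilate? The answer is positive for $d\leq2$, on any Hilbert space, by the theorems of Sz.-Nagy and And\^o \cite{And}. It is positive for $n\leq 2$ by a theorem of Drury \cite{Dru}. Parrott \cite{Par} gave a counterexample with $d=3$, $n=4$, and Choi and Davidson \cite{CD} gave one with $d=4$, $n=3$.

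This leaves only $d=n=3$, a case which, as far as we know, has remained open (see \cite{CD} and the survey \cite{Sha}). Two partial results are known. Choi and Davidson showed that three commuting $3\times3$ contractions dilate if they are of the form scalar plus nilpotent of order two. Knese \cite{Kne} proved \eqref{vN} for $n=3$, all $d$ and \emph{scalar} polynomials. The counterexample of \cite{CD} shows that the scalar inequality does not by itself produce a dilation.

Knese's theorem rests on Kosi\'nski's solution \cite{Kos} of the scalar three-point Pick problem in the polydisc. That solution grew out of the proof of the two-pole Coman conjecture for the bidisc by Kosi\'nski, Thomas and Zwonek \cite{KTZ}. Their idea is to reduce a problem about three points to one variable, by passing an explicit disc of low degree through the points. Our proof of the case $d=n=3$ also involves discs, whose coordinates are commuting operators.

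\section{Pick problem, operator discs, statement of the results}

All algebras below are complex and contain the identity. By a theorem of Schur \cite{Sch}, a commutative algebra of $3\times3$ matrices has dimension at most three. This is the only property of $3\times 3$ matrices that our main result needs.

\begin{theorem}\label{main}
Let $T_1,T_2,T_3$ be commuting contractions on a Hilbert space which generate an algebra of dimension at most three. Then $(T_1,T_2,T_3)$ dilates. In particular, any three commuting $3\times3$ contractions dilate.
\end{theorem}

Thus all $d$-tuples of commuting $n\times n$ contractions dilate exactly when $d\leq2$, or $n\leq2$, or $d=n=3$. The bound on the dimension is sharp, since Parrott's triple generates an algebra of dimension four.

For four contractions we show that the example of \cite{CD} is the rule rather than an exception. We write $\Re a=(a+a^*)/2$ and $\Im a=(a-a^*)/2i$.

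\begin{theorem}\label{four}
Let $\cA$ be a three-dimensional commutative algebra of $3\times3$ matrices. The following are equivalent:
\begin{enumerate}[(i)]
\item every quadruple of contractions in $\cA$ dilates;
\item every finite tuple of contractions in $\cA$ dilates;
\item $\Re a$ has rank one for some $a\in\cA$.
\end{enumerate}
\end{theorem}

We shall use the following standard fact several times.

\begin{lemma}\label{calculus}
Suppose that $T$ dilates and that each $T_j$ has spectrum in $\DD$. Then \eqref{vN} holds for all bounded holomorphic matrix functions on $\DD^d$. Consequently, $f(T)$ dilates for every holomorphic $f:\DD^d\to\overline{\DD}{}^e$.
\end{lemma}
\begin{proof}
Let $F$ be such a matrix function. For $r<1$ the function $F(r\,\cdot)$ is a uniform limit of polynomials on $\overline\DD{}^d$, and $F(rT)\to F(T)$ as $r\to1$. For the second claim take $F=P\circ f$.
\end{proof}

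In terms of interpolation, Theorem~\ref{main} says that Agler's sufficient condition is also necessary for three nodes in $\DD^3$. For scalar data this is known from \cite{Kos,Kne}.

\begin{corollary}
Let $p_1,p_2,p_3\in\DD^3$ be distinct and let $W_1,W_2,W_3$ be $m\times m$ matrices. There is a holomorphic matrix function $F$ on $\DD^3$ with $\|F\|\leq1$ and $F(p_i)=W_i$ if and only if there are positive semidefinite block matrices $G^r=[G^r_{ij}]_{i,j=1}^3$, $r=1,2,3$, such that
$$
I-W_iW_j^*=\sum_{r=1}^3(1-p_{i,r}\overline{p_{j,r}})\,G^r_{ij},\qquad i,j=1,2,3.
$$
\end{corollary}
\begin{proof}
Sufficiency is known for any number of nodes \cite{Agl,BT}. Necessity follows from Theorem~\ref{main} by the usual separation argument, which we recall.

Let $\Pi_i$ be the projection of $(\CC^m)^3$ onto its $i$-th summand and put $Z_r:=\sum_ip_{i,r}\Pi_i$. Let $\mathcal C$ be the cone of matrices $C=\sum_r(G^r-Z_rG^rZ_r^*)$ with $G^r\geq0$. It is closed, because $\tr C$ dominates a positive multiple of $\sum_r\tr G^r$. It contains every $C\geq0$: take $G^1=\sum_{k\geq0}Z_1^kCZ_1^{*k}$ and $G^2=G^3=0$.

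Let $\Xi_0$ and $\Xi_1$ be the block columns with entries $I,I,I$ and $W_1,W_2,W_3$. Suppose that $F$ exists but $\Xi_0\Xi_0^*-\Xi_1\Xi_1^*\notin\mathcal C$. Then there is a Hermitian $K$ with $\tr KC\geq0$ on $\mathcal C$ and
\begin{equation}\label{sep}
\tr\Xi_0^*K\Xi_0<\tr\Xi_1^*K\Xi_1.
\end{equation}
The first condition gives $K\geq0$ and $Z_r^*KZ_r\leq K$. Adding a small multiple of $I$, we may assume $K$ invertible. So the $Z_r$ are contractions for the inner product defined by $K$, and they dilate by Theorem~\ref{main}. Apply Lemma~\ref{calculus} to the transpose of $F$. It shows that $\Xi\mapsto\sum_i\Pi_i\Xi W_i$ is a contraction on $3m\times m$ matrices with the norm $(\tr\Xi^*K\Xi)^{1/2}$. This map sends $\Xi_0$ to $\Xi_1$, which contradicts \eqref{sep}.
\end{proof}

We now introduce our discs. Let $G(\lambda)=\sum_kG_k\lambda^k$ be holomorphic near $\overline\DD$, with values in the bounded operators on a Hilbert space $E$. Define an operator $\widehat G$ on $\ell^2(E)$ by
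$$
(\widehat G\xi)_m:=\sum_{k\geq0}G_k\xi_{m+k},\qquad m\geq0.
$$
The map $G\mapsto\widehat G$ is a unital homomorphism. Moreover, $\widehat G$ is the Toeplitz operator with symbol $G(\bar\zeta)$, so $\|\widehat G\|\leq\max_\TT\|G\|$.

An \emph{operator disc} is a tuple $\Phi=(\Phi_1,\ldots,\Phi_d)$ of such functions whose values at each point commute, and are unitary at the points of $\TT$. We say that $\Phi$ \emph{passes through} $T$ if there is an isometry $J:H\to\ell^2(E)$ with $JT_j=\widehat\Phi_jJ$ for all $j$.

To explain the name, let $E=\CC$. Then $\Phi$ is an analytic disc made of Blaschke products, as in \cite{KTZ}. For $\lambda\in\DD$ the sequence $(\lambda^m)_m$ is a joint eigenvector of the $\widehat\Phi_j$ with joint eigenvalue $\Phi(\lambda)$. For pairs of matrices, matrix-valued discs were used by Agler and McCarthy \cite{AM}.

\begin{lemma}\label{disc}
If an operator disc passes through $T$, then $T$ dilates.
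\end{lemma}
\begin{proof}
For a matrix polynomial $P$ we have
$$
\|P(T)\|\leq\|\widehat{P(\Phi)}\|\leq\max_{\lambda\in\TT}\|P(\Phi(\lambda))\|\leq\max_{\TT^d}\|P\|.
$$
The last step is the spectral theorem for commuting unitaries.
\end{proof}

\section{The shape of a dilation in case it exists}\label{shape}

To see what should be constructed, we first assume that a dilation exists. The use of norming vectors below goes back to \cite{Par} and \cite{CD}.

\begin{lemma}\label{necessary}
Suppose that a tuple $T$ on $H=\CC^n$ dilates, and that $w_j:=T_jv_j$ satisfies $\|w_j\|=\|v_j\|$ for $j=1,\ldots,d$. Put $Q_j:=v_jv_j^*-w_jw_j^*$. Then there is a vector $y\neq0$ with $y^*Q_jy=0$ for all $j$.
\end{lemma}
\begin{proof}
The vector $U_jv_j$ has the same norm as its projection $w_j$, so $U_jv_j=w_j$. Let $\mathcal E$ be the joint spectral measure of $U$ on $\TT^d$. Write $P_H\mathcal E(\cdot)|_H=\rho\,d\mu$, where $\mu$ is a positive measure, $\rho\geq0$ and $\tr\rho=1$. For every Borel set $\Delta$,
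$$
\int_\Delta\rho(z)w_j\,d\mu=P_H\mathcal E(\Delta)U_jv_j=\int_\Delta z_j\rho(z)v_j\,d\mu.
$$
Hence for almost every $z$ we have $\rho(z)(w_j-z_jv_j)=0$ for all $j$. Fix such a $z$ and take $y\neq0$ in the range of $\rho(z)$. Then $y^*w_j=z_j\,y^*v_j$, so $y^*Q_jy=0$.
\end{proof}

\begin{remark}
This remark is only a motivation. Let $n=d=3$ and $\|T_j\|=1$. The equations $y^*Q_jy=0$ are three real conditions on a point of the complex projective plane, so the spectrum of a dilation should lie on a curve. In fact they force $\det(Q_1y,Q_2y,Q_3y)=0$, which is a cubic equation. A cubic curve is in general not rational, so scalar discs cannot be expected to suffice. It is, however, a three-sheeted cover of the line, and this suggests discs made of $3\times3$ matrices.
\end{remark}

We next recall the left inverses found in \cite{KTZ}. Up to rotations they are
\begin{equation}\label{KTZ}
F_t(z_1,z_2)=\frac{tz_1+(1-t)z_2-z_1z_2}{1-(1-t)z_1-tz_2},\qquad 0<t<1.
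\end{equation}
Let $\kappa(z):=i(1+z)/(1-z)$ be the Cayley map onto the upper half-plane. In the coordinates $x_j=\kappa(z_j)$ the graph of $F_t$ is $x_3=tx_1+(1-t)x_2$. This is a real equation of degree at most one in each variable. Surfaces with equations of this type were studied by Kosi\'nski and Zwonek \cite{KZ}; see also \cite{KM}. We observe that every triple in Theorem~\ref{main} lies on one of them, provided its members are strict contractions.

Write $B\gg0$ if $B$ is positive and invertible. The map $\kappa$ is a bijection between operators of norm less than one and bounded operators $A$ with $\Im A\gg0$. These two classes are preserved by automorphisms of the disc and of the half-plane, respectively.

\begin{lemma}\label{normal}
Let $T$ be as in Theorem~\ref{main}, with $\|T_j\|<1$. After permuting the $T_j$ and replacing each of them by its image under a suitable element of $\Aut(\DD)$, one of the following holds, where $A_j:=\kappa(T_j)$:
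\begin{enumerate}[(a)]
\item $T_3=T_1$;
\item $T_3=T_1T_2$;
\item $2A_3=A_1+A_2$;
\item $A_1A_2A_3=I$.
\end{enumerate}
\end{lemma}
\begin{proof}
The algebra generated by $T$ is finite-dimensional, so it contains the inverses of its invertible elements. Thus it contains the eight operators $A_1^{k_1}A_2^{k_2}A_3^{k_3}$, $k_j\in\{0,1\}$. Its real dimension is at most six. Hence $p(A_1,A_2,A_3)=0$ for some real polynomial $p\neq0$ of degree at most one in each variable.

We use the classification of real $2\times2\times2$ tensors (see e.g. \cite{dSL}). Up to a permutation, there are bases $l_j,l_j'$ of the real affine functions of $x_j$ in which $p$ is one of
\begin{gather*}
l_1l_2l_3,\qquad (l_1l_3'-l_1'l_3)\,l_2,\qquad \prod_j(l_j+il_j')+\prod_j(l_j-il_j'),\\
l_1l_2'l_3'+l_1'l_2l_3'+l_1'l_2'l_3,\qquad l_1l_2l_3-l_1'l_2'l_3'.
\end{gather*}
Indeed, write $p=x_3q_1+q_0$ and view $q_0,q_1$ as real $2\times2$ matrices. If they are dependent, or if their span consists of singular matrices, then $p$ factors and has one of the first two forms. Otherwise their span is equivalent to the span of $I$ and $M$, where $M$ is the rotation by a right angle, a nilpotent Jordan block, or $\operatorname{diag}(1,0)$. These give the last three forms.

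The spectrum of $A_j$ misses the real line, so $l_j(A_j)$ and $l_j'(A_j)$ are invertible. This excludes the first form. Next, $l_j/l_j'=\sigma_jm_j$, where $\sigma_j=\pm1$ and $m_j$ is an automorphism of the upper half-plane. Divide the equation $p(A)=0$ by $\prod_jl_j'(A_j)$, rename $m_j(A_j)$ as $A_j$, and put again $T_j=(A_j-i)(A_j+i)^{-1}$.

The second form gives $\sigma_1A_1=\sigma_3A_3$. The signs agree because $\Im A_j\gg0$, and we get (a).

The third form, divided by $\prod_j\sigma_j(A_j+i)$, gives
$$
\prod_{\sigma_j=-1}T_j+\prod_{\sigma_j=1}T_j=0.
$$
Neither product is empty, because $\|T_j\|<1$. A permutation and a rotation lead to (b).

The fourth form gives $\sum_j\sigma_jA_j=0$. The signs cannot all agree, so a permutation and a positive rescaling lead to (c).

The fifth form gives $A_1A_2A_3=\pm I$. If the sign is negative, we replace each $A_j$ by $-A_j^{-1}$. This gives (d).
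\end{proof}

\section{Proof of Theorem~\ref{main}; the case of two variables}

Inequality \eqref{vN} passes to norm limits. Replacing $T$ by $rT$ with $0<r<1$, we may therefore assume that $\|T_j\|<1$. By Lemma~\ref{calculus}, the changes made in Lemma~\ref{normal} do not affect whether $T$ dilates. They do not change the generated algebra either. So we may assume that one of (a)--(d) holds.

In the cases (a), (b) and (c) we have $T_3=f(T_1,T_2)$ with a holomorphic $f:\DD^2\to\DD$. Namely, $f$ is $z_1$, $z_1z_2$, or the function $F_{1/2}$ from \eqref{KTZ}. The pair $(T_1,T_2)$ dilates by And\^o's theorem. Lemma~\ref{calculus}, applied to the map $(z_1,z_2,f)$, shows that $T$ dilates.

\section{Proof of Theorem~\ref{main}; the case of three variables}

It remains to treat (d), and we do so by passing an operator disc through $T$. The disc is built from a linear pencil. Such pencils appear in the model theory of the symmetrized bidisc \cite{AY,BPS}, and identity \eqref{bary} below is of the kind used in Liv\v sic's theory of commuting nonselfadjoint operators \cite{LKMV}. No result from these works is needed.

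Let $\cA$ be the algebra generated by $T$. Indices are taken modulo $3$. Since $A_1A_2A_3=I$, there are invertible $X_k\in\cA$ with
\begin{equation}\label{homog}
A_k=X_{k+1}X_{k+2}^{-1},\qquad k=1,2,3,
\end{equation}
for instance $X_1=I$, $X_2=A_1A_2$, $X_3=A_2$. For any such choice put
$$
\Gamma_k:=\Im(X_{k+2}^*X_{k+1})=X_{k+2}^*(\Im A_k)X_{k+2}\gg0.
$$
As the $X_k$ commute, a shift of the index in the second sum below gives
\begin{equation}\label{bary}
2i\sum_k\Gamma_kX_k=\sum_kX_{k+2}^*X_{k+1}X_k-\sum_kX_{k+1}^*X_{k+2}X_k=0.
\end{equation}
For scalars this says that the $\Gamma_k$ are proportional to the barycentric coordinates of $0$ in the triangle $X_1X_2X_3$.

Let $\varepsilon_k:=e^{-2\pi ik/3}$ and $c:=3\sqrt3/2$. There are unique $R,V,W\in\cA$ with $X_k=\varepsilon_kR+\bar\varepsilon_kV+W$ for all $k$. The mixed terms cancel in $\sum_kX_{k+2}^*X_{k+1}$, and we obtain
\begin{equation}\label{area}
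\sum_k\Im(X_{k+2}^*X_{k+1})=c\,(R^*R-V^*V).
\end{equation}
Hence $R$ is injective. It lies in a finite-dimensional algebra, so it is invertible. Replacing each $X_k$ by $X_kR^{-1}$ preserves \eqref{homog}, so we may assume $R=I$. Then \eqref{area} gives $I-V^*V\gg0$. Define
$$
D:=(I-V^*V)^{1/2},\qquad E_k:=c^{-1}D^{-1}\Gamma_kD^{-1}.
$$
By \eqref{bary} and \eqref{area}, for some $\delta>0$,
\begin{equation}\label{E}
E_k\geq\delta I,\qquad\sum_kE_k=I,\qquad\sum_kE_kDX_k=0.
\end{equation}

The disc is obtained by moving the triangle while the barycentric coordinates $E_k$ stay fixed. Put
$$
a_k(\lambda):=\varepsilon_k+\bar\varepsilon_k\lambda,\qquad N(\lambda):=\sum_la_l(\lambda)E_l,\qquad Y_k(\lambda):=a_k(\lambda)I-N(\lambda).
$$
By Lemma~\ref{disc}, the next proposition completes the proof of Theorem~\ref{main}.

\begin{prop}
The formula
$$
\Phi_k:=(Y_{k+1}-iY_{k+2})(Y_{k+1}+iY_{k+2})^{-1},\qquad k=1,2,3,
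$$
defines an operator disc which passes through $T$.
\end{prop}
\begin{proof}
Since $N^*N$ and the $E_l$ are selfadjoint and $\sum_lE_l=I$, we have
\begin{align*}
\Im(Y_{k+2}^*Y_{k+1})&=\sum_l\Im\big(\bar a_{k+2}a_{k+1}-\bar a_{k+2}a_l-a_{k+1}\bar a_l\big)E_l\\
&=\sum_l\Im\big(\overline{(a_{k+2}-a_l)}\,(a_{k+1}-a_l)\big)E_l.
\end{align*}
Only the term $l=k$ survives. Its coefficient is $\sum_j\Im(\bar a_{j+2}a_{j+1})$, which equals $c(1-|\lambda|^2)$ by the computation that gave \eqref{area}. Therefore
\begin{multline}\label{key}
(Y_{k+1}\pm iY_{k+2})^*(Y_{k+1}\pm iY_{k+2})\\
=Y_{k+1}^*Y_{k+1}+Y_{k+2}^*Y_{k+2}\pm2c(1-|\lambda|^2)E_k.
\end{multline}

We check that $Y_{k+1}+iY_{k+2}$ is invertible for $|\lambda|\leq1$. By \eqref{E}, its numerical range lies in the compact set of numbers $y_{k+1}+iy_{k+2}$, where
$$
y_j=a_j-\sum_lt_la_l,\qquad t_l\geq\delta,\quad\sum_lt_l=1.
$$
So it is enough to show that none of these numbers is zero. Identity \eqref{key} remains true with $t_l$ and $y_j$ in place of $E_l$ and $Y_j$. Thus $y_{k+1}+iy_{k+2}=0$ would give $y_{k+1}=y_{k+2}=0$. Since $\sum_jt_jy_j=0$, it would also give $y_k=0$, whence $a_1=a_2=a_3$. This is impossible, because $\sum_j\bar\varepsilon_ja_j=3$ while $\sum_j\bar\varepsilon_j=0$.

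It follows that the $\Phi_k$ are holomorphic near $\overline\DD$. Their values at $\lambda$ are rational functions of the single operator $N(\lambda)$, so they commute. For $|\lambda|=1$ they are isometries by \eqref{key}. They are then also normal, because $N(\lambda)=\lambda N(\lambda)^*$, and so they are unitary. Thus $\Phi$ is an operator disc.

Finally, put $Jh:=(DV^mh)_{m\geq0}$. Since $\|V\|<1$, this is an isometry from $H$ into $\ell^2(H)$. We have $X_k-X_l=(a_k-a_l)(V)$, so \eqref{E} gives
$$
DX_k=\sum_lE_lD(X_k-X_l)=\sum_lE_lD\,(a_k-a_l)(V).
$$
Apply this to $V^mh$. As $X_k$ commutes with $V$ and $Y_k=\sum_l(a_k-a_l)E_l$, we get $JX_k=\widehat Y_kJ$. By \eqref{homog},
$$
T_k=(A_k-i)(A_k+i)^{-1}=(X_{k+1}-iX_{k+2})(X_{k+1}+iX_{k+2})^{-1}.
$$
Since $G\mapsto\widehat G$ is a unital homomorphism, we conclude that $JT_k=\widehat\Phi_kJ$.
\end{proof}

For $H=\CC^3$ the joint eigenvalues of $\Phi$ are parametrized by the cubic curve $\det(sI-N(\lambda))=0$, as Section~\ref{shape} led us to expect.

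\section{Proof of Theorem~\ref{four}; four or more contractions}

Clearly (ii) implies (i).

Assume (iii). Changing the sign of $a$ if necessary, we have $\Re a\geq0$. Then $S:=(I-a)(I+a)^{-1}\in\cA$ is a contraction, and
$$
I-S^*S=4(I+a^*)^{-1}(\Re a)(I+a)^{-1}
$$
has rank one.

Suppose first that the spectrum of $S$ lies in $\DD$. Then $S$ is unitarily equivalent to the compression of the shift to $H^2\ominus BH^2$ for a finite Blaschke product $B$. By Sarason's theorem \cite{Sar}, every contraction commuting with $S$ equals $f(S)$ for some holomorphic $f:\DD\to\overline\DD$. So (ii) follows from Lemma~\ref{calculus}.

Otherwise $S$ has a unimodular eigenvalue. The corresponding eigenspace is proper and reduces $S$, and the orthogonal projection onto it is a polynomial in $S$. Every tuple in $\cA$ is then an orthogonal sum of a $1\times1$ tuple and a $2\times2$ tuple. So (ii) follows from Drury's theorem.

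Now assume that (iii) fails. We shall find four contractions in $\cA$ that do not dilate. We work in the nine-dimensional real space of Hermitian matrices with the inner product $\tr XY$. By assumption, its subspace $\cS:=\{\Re a:a\in\cA\}$ contains no matrix of rank one.

Every normal element of $\cA$ is scalar. Indeed, any other would have a simple eigenvalue, and the corresponding spectral projection would be an element of $\cS$ of rank one. So the kernel of $\Re$ on $\cA$ is $i\mathbb RI$. Hence $\dim\cS=5$ and $\dim\cS^\perp=4$.

Let $\cQ$ be the real span of the matrices
\begin{equation}\label{Q}
Q=vv^*-(Tv)(Tv)^*,\qquad T\in\cA,\quad\|T\|\leq1,\quad\|Tv\|=\|v\|.
\end{equation}

\begin{prop}
If \textup{(iii)} fails, then $\cQ=\cS^\perp$.
\end{prop}
\begin{proof}
In \eqref{Q} we have $T^*Tv=v$. So for $b\in\cA$,
$$
\tr bQ=\langle bv,v\rangle-\langle Tbv,Tv\rangle=0.
$$
Thus $\cQ\subset\cS^\perp$, and it remains to show that $\dim\cQ\geq4$.

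We claim first that $[a^*,a]\in\cQ$ for every $a\in\cA$. Write $a=h+ik$ with $h,k$ Hermitian. Let $x_1,x_2,x_3$ be orthonormal eigenvectors of $h$, with eigenvalues $\mu_1\leq\mu_2\leq\mu_3$. Put $b:=a-\mu_1I$, so that $\Re b\geq0$ and $bx_1=ikx_1$. The contraction $(I-b)(I+b)^{-1}$ maps $v=x_1+ikx_1$ to $x_1-ikx_1$, which has the same norm. The corresponding matrix \eqref{Q} is $2i[k,x_1x_1^*]$. The same argument with $b=\mu_3I-a$ gives $i[k,x_3x_3^*]\in\cQ$. Since $\sum_jx_jx_j^*=I$, also $i[k,x_2x_2^*]\in\cQ$. Therefore
$$
[a^*,a]=-2i\sum_j\mu_j[k,x_jx_j^*]\in\cQ.
$$

Fix a basis $I,b_1,b_2$ of $\cA$, and consider the real linear map
$$
(\eta_{rs})\longmapsto\sum_{r,s=1}^2\eta_{rs}[b_r^*,b_s]
$$
on the four-dimensional space of Hermitian $2\times2$ matrices. Diagonalizing $\eta$, we see that its values lie in $\cQ$. It suffices to prove that this map is injective. If it is not, diagonalizing an element of its kernel gives a basis $I,a,b$ of $\cA$ with
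$$
[a^*,a]=\tau[b^*,b],\qquad\tau\in\{0,-1,1\}.
$$

If $\tau=0$, then $a$ is normal and not scalar, which has been excluded.

If $\tau=-1$, take a common unit eigenvector $e$ of $a$ and $b$. After subtracting scalars, $ae=be=0$. The relation then gives $\|a^*e\|^2+\|b^*e\|^2=0$, so $ee^*$ commutes with $\cA$. By Schur's bound on the dimension, $ee^*\in\cA$. This contradicts the failure of (iii).

If $\tau=1$, then $a+b^*$ is normal. Hence its real and imaginary parts, $\Re(a+b)$ and $\Re(-i(a-b))$, commute. Together with $I$ they are three commuting elements of $\cS$. They are linearly independent, because $I,a,b$ are independent over $\CC$ and the kernel of $\Re$ is $i\mathbb RI$. So in a suitable orthonormal basis they span all real diagonal matrices. Again $\cS$ contains a matrix of rank one, a contradiction.
\end{proof}

Choose a basis $Q_1,\ldots,Q_4$ of $\cS^\perp$ consisting of matrices \eqref{Q}, and let $T_1,\ldots,T_4\in\cA$ be the corresponding contractions. If they dilated, Lemma~\ref{necessary} would give $y\neq0$ with $\tr(yy^*Q_j)=0$ for all $j$. Then $yy^*$ would be an element of $\cS$ of rank one. So (i) fails, and Theorem~\ref{four} is proved.

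\begin{remark}
Let $e_{ij}$ be the matrix units. A Hermitian matrix of rank one with constant diagonal has all entries of the same modulus. So (iii) fails for the span of $I,e_{12},e_{13}$, which gives a counterexample of the kind found in \cite{CD}. It also fails for the algebra generated by $e_{12}+te_{23}$ with $t>0$, $t\neq1$. Thus four contractions without a dilation can be found among the polynomials in a single $3\times3$ weighted shift.
\end{remark}

\end{document}
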